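# The Nesting Depth of Critical O(2) Loop-Decorated Planar Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the critical rigid $O(2)$ loop model on a random planar map of perimeter $2p$. Let $N_p^*$ be the largest number of loops surrounding a vertex, and let $M_p^*$ be the maximum of the associated height function. For all non-generic critical weights, we prove that
$$\frac{N_p^*}{(\log p)^3}\longrightarrow\frac4{3\pi^4},\qquad \frac{M_p^*}{(\log p)^2}\longrightarrow\frac1{\pi^2}$$
in probability. Under a condition on the partition function that holds for quadrangulations, we also find the limit laws of both variables, with all constants explicit. Each is a shifted sum of two independent Gumbel variables.

## 1. Introduction

The rigid $O(n)$ model of Borot, Bouttier and Guitter [5] couples a random planar map with a family of disjoint loops. At $n=2$ it is a discrete counterpart of critical Liouville quantum gravity decorated by $\mathrm{CLE}_4$. The loops form a tree under inclusion, and this paper finds the height of that tree.

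A *decorated map* of perimeter $2p$ is a finite rooted bipartite planar map with root face of degree $2p$, together with disjoint simple loops on its dual. The loops avoid the root face, visit only quadrangles, and cross them through opposite sides. A loop of length $2k$ has weight $2g^{2k}$. An unvisited inner face of degree $2k$ has weight $q_k\ge0$. The weight of a decorated map is the product of these factors.

Let $F_p$ be the total weight at perimeter $2p$, and let $\mathbf P_p$ be the normalized law. Throughout, the weights are *non-generic critical*: every $F_p$ is finite and $F_{p+1}/F_p\to1/g$. Kammerer [11, Theorem 1.1] proved that in this case
$$f(p):=g^pF_p\sim\Lambda(p)\,p^{-2}\tag{1.1}$$
for a slowly varying function $\Lambda$. For the limit laws we assume in addition that
$$\Lambda(p)\sim\Lambda_0(\log p)^\beta\quad\text{for some }\Lambda_0>0,\ \beta\ge0.\tag{1.2}$$
This holds along the whole critical line of quadrangulations, given by $q_2=\frac32(g-\frac{\pi^2}2g^2)$ with $\frac4{3\pi^2}\le g\le\frac2{\pi^2}$. There $\beta=0$ if $g=\frac4{3\pi^2}$, and $\beta=1$ otherwise [1, (1.7)].

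Under $\mathbf P_p$, let $N_p^*$ be the largest number of loops separating a vertex from the root face. The factor $2$ in the loop weight counts orientations, so we orient the loops by independent fair coins. The *height function* vanishes on the boundary and changes by $\pm1$ across each loop, according to its orientation. Let $M_p^*$ be its maximum.

Budd [6, Theorem 5] showed that the marked vertex of a pointed map is surrounded by order $(\log p)^2$ loops. This leaves open how deep the deepest vertex is. To our knowledge, not even the order of growth of $N_p^*$ or $M_p^*$ had been established or conjectured.

**Theorem 1.1.** *As $p\to\infty$,*
$$\frac{N_p^*}{(\log p)^3}\longrightarrow\frac4{3\pi^4},\qquad \frac{M_p^*}{(\log p)^2}\longrightarrow\frac1{\pi^2}\qquad\text{in probability}.\tag{1.3}$$
*If (1.2) holds and $G_1,G_2$ are independent standard Gumbel variables, then*
$$(6\pi^4N_p^*)^{1/3}-2\log(4p)\xrightarrow{\ \mathrm{law}\ }G_1+G_2+\frac{1-2\beta}4,\tag{1.4}$$
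$$2\pi\,(M_p^*)^{1/2}-2\log(4p)\xrightarrow{\ \mathrm{law}\ }G_1+G_2-\beta.\tag{1.5}$$

The deepest nest is therefore longer than the nest around a marked vertex by a factor of order $\log p$. The fluctuations of $N_p^*$ have order $(\log p)^2$, and those of $M_p^*$ have order $\log p$. The weights enter (1.4) and (1.5) only through $\beta$.

The proof also gives the tails at a fixed perimeter.

**Corollary 1.2.** *For fixed $p$, as $m\to\infty$,*
$$\log\mathbf P_p(N_p^*\ge m)\sim-(6\pi^4m)^{1/3},\qquad\log\mathbf P_p(M_p^*\ge m)\sim-2\pi\sqrt m.$$

### 1.1. Related works

Miller, Watson and Wilson [14] determined the extremes of the loop count, and of the randomly signed loop count, in conformal loop ensembles. With a Euclidean cutoff, both are logarithmic in the cutoff. Theorem 1.1 treats the same two statistics on a random lattice, where their orders differ.

For $n<2$, Borot, Bouttier and Duplantier [4] obtained large deviations for the depth of a marked vertex. Chen, Curien and Maillard [7] proved that the loop lengths converge to a multiplicative cascade. Aïdékon, Da Silva and Hu [1] found the scaling limit of the volume for all $n\le2$. At $n=2$ the cascade is a branching random walk in the boundary case, and the limiting volume is the reciprocal of an exponential variable. Up to a change of variable, its Laplace transform is the function $xK_1(x)$ that appears below.

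The closest precedent for (1.4) is critical branching Brownian motion with absorption. Kesten [12] found the cube root in the logarithm of its survival probability. Derrida and Simon [8] predicted the sharp asymptotics, and Berestycki, Berestycki and Schweinsberg [2] proved them up to constants. Maillard and Schweinsberg [13] obtained the exact asymptotics and the limit law of the extinction time. From these works we take the idea of testing against a sine function on a slowly changing interval.

Their theorems do not apply here. The log-lengths of the loops form a branching random walk only in the limit of long loops, whereas extinction is decided by loops of bounded length. Moreover, the height function is not monotone along a nest.

### 1.2. Roadmap of the proof

We treat both variables together. Give each loop an independent copy of a mark $\omega$. Let $X^*$ be the largest sum of marks over the loops surrounding a vertex, and set

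| case | $\omega$ | $X^*$ | $d$ | $c$ |
|---|---|---|---|---|
| depth | $1$ | $N_p^*$ | $3$ | $4/(3\pi^4)$ |
| height | uniform on $\{-1,1\}$ | $M_p^*$ | $2$ | $1/\pi^2$ |

Write $\mathbf E$ for expectation over marks, and define
$$u_m(p):=\mathbf P_p(X^*\ge m),\qquad w_m:=fu_m,\qquad\bar w_m:=\mathbf E\,w_{m-\omega}\quad(m\ge1).$$
Thus $w_0=f$, and $w_m$ decreases to $0$ pointwise.

**An obstacle problem.** Lemma 2.1 gives an exact recursion for $w_m$. Its only nonlinearity is a minimum with a fixed function. The minimum changes branch at a single *contact point* $\varepsilon_m$, and $1/\varepsilon_m$ is the perimeter at which $\{X^*\ge m\}$ becomes likely.

**Two profiles.** For $p$ of order $1/\varepsilon_m$, Lemma 2.5 identifies $w_m$ in terms of a Bessel function. For smaller $p$ the recursion is nearly linear, and Proposition 3.1 shows that $w_m$ follows a sine arch in $\log p$.

**Matching.** The arch loses mass through the region near $1/\varepsilon_m$. Comparing the two profiles gives the speed of the contact point (Proposition 3.2). A second comparison, one order more precise, locates $\log(1/\varepsilon_m)$ up to $o(1)$ (Proposition 3.3).

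### 1.3. Further Questions

Our argument studies each of the two variables separately and leaves the volume free.

**Open Problem 1.3.** Find the joint limit in (1.4) and (1.5). Do the two limits share one Gumbel variable, namely the logarithm of the rescaled volume?

**Open Problem 1.4.** Fix the perimeter and condition the map to have $v$ vertices. Is its nesting depth asymptotic to $(\log v)^3/(6\pi^4)$?

## 2. Obstacle representation

The letter $C$ denotes constants that may depend on the weights. We use Karamata's theorems and Potter's bounds [3, Chapter 1]. For integers $p,k\ge1$ and functions $a,b$ on the positive integers, put
$$h_p:=4^{-p}\binom{2p}p\sim\frac1{\sqrt{\pi p}},\qquad H(p,k):=\frac{p\,h_ph_k}{p+k},\qquad\langle a,b\rangle:=\sum_{p\ge1}\frac{a(p)b(p)}p.$$
The kernel $H$, which also governs Budd's ricocheted random walk [6], is symmetric for this inner product. Its scaling limit is the Markov kernel
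$$\mathcal H(x,\mathrm dv):=\frac{\sqrt{x/v}}{\pi(x+v)}\,\mathrm dv,\qquad\int_0^\infty\Big(\frac vx\Big)^z\mathcal H(x,\mathrm dv)=\frac1{\cos\pi z}\quad\big(|\operatorname{Re}z|<\tfrac12\big).\tag{2.1}$$

### 2.1. The recursion

**Lemma 2.1.** *There is a continuous, strictly increasing function $\Omega:[0,\infty)\to[0,1)$ with*
$$\Omega(\theta)\sim\tfrac43\Lambda(1/\theta)\,\theta^{3/2}\qquad(\theta\downarrow0),\tag{2.2}$$
*such that for all $m,p\ge1$,*
$$w_m(p)=ph_p\int_0^\infty e^{-p\theta}\min\{\Omega(\theta),y_m(\theta)\}\,\mathrm d\theta,\qquad y_m(\theta):=\sum_{k\ge1}h_k\bar w_m(k)e^{-k\theta}.\tag{2.3}$$
*Moreover, $f$ is nonincreasing.*

*Proof.* We use the gasket decomposition of [5]. Every decorated map arises uniquely from an undecorated bipartite map by treating each inner face of degree $2k$ in one of two ways. Either the face is kept, or it is filled with a loop of length $2k$ surrounding a decorated map of perimeter $2k$.

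The event $\{X^*<m\}$ requires each filling to have maximum less than $m-\omega$, where $\omega$ is the mark of the loop around it. Hence $F_p(1-u_m(p))$ is the partition function of undecorated maps with face weights
$$q_k^{(m)}:=q_k+2g^{2k}F_k\big(1-\mathbf E\,u_{m-\omega}(k)\big).$$
This also holds for $m=\infty$, with $u_\infty=0$ and $y_\infty=0$.

By Tutte's formula [15], the number of rooted bipartite maps of perimeter $2p$ with $n_k$ inner faces of degree $2k$ is
$$\binom{2p}p\frac{p\,(e-1)!}{v!}\prod_k\frac1{n_k!}\binom{2k-1}k^{n_k},$$
where $e=p+\sum kn_k$ and $v=1+p+\sum(k-1)n_k$. The number of sequences of $p$ plane trees having in total $v-1$ leaves and $n_k$ vertices with $k$ children is $p(e-1)!/\big((v-1)!\prod n_k!\big)$. Since $1/v=\int_0^1t^{v-1}\mathrm dt$, we obtain
$$F_p(1-u_m(p))=\binom{2p}p\int_0^1R_m(t)^p\,\mathrm dt.\tag{2.4}$$
Here $R_m$ is the generating function of weighted plane trees, which satisfies
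$$R_m(t)=t+\sum_{k\ge1}\binom{2k-1}kq_k^{(m)}R_m(t)^k.\tag{2.5}$$

By (2.4), $R_\infty$ is finite on $[0,1)$. By (2.5) it is at most $1/(3q_2^{(\infty)})$ there. So every $R_m$ is continuous and strictly increasing on $[0,1]$, with $R_m(0)=0$. Put $R:=R_\infty(1)$. Taking $p$th roots in (2.4) gives $4Rg=1$. In particular $f(p)=h_p\int_0^1(R_\infty/R)^p\,\mathrm dt$ is nonincreasing.

Define
$$\Omega(\theta):=1-Re^{-\theta}+\sum_{k\ge1}\binom{2k-1}kq_k^{(\infty)}R^ke^{-k\theta}.$$
Since $\binom{2k-1}k=4^kh_k/2$ and $4Rg=1$, equation (2.5) reads
$$1-t=\Omega(\theta)-y_m(\theta)\qquad\text{when }R_m(t)=Re^{-\theta}.$$
The case $m=\infty$ shows that $\Omega$ increases continuously and strictly from $0$ to $1$. For every $m$, it follows that the set $\{t:R_m(t)>Re^{-\theta}\}$ has length $(\Omega(\theta)-y_m(\theta))_+$. Thus (2.4) becomes
$$f(p)-w_m(p)=ph_p\int_0^\infty e^{-p\theta}\big(\Omega(\theta)-y_m(\theta)\big)_+\,\mathrm d\theta.$$
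Subtracting this from the case $m=\infty$ gives (2.3).

Finally, the case $m=\infty$ and (1.1) give $\int_0^\infty e^{-p\theta}\Omega(\theta)\,\mathrm d\theta\sim\sqrt\pi\,\Lambda(p)p^{-5/2}$. As $\Omega$ is monotone and $\sqrt\pi/\Gamma(5/2)=4/3$, Karamata's Tauberian theorem gives (2.2). ∎

### 2.2. The linear part

With $\gamma$ denoting Euler's constant, set
$$V(p):=\sum_{j=1}^p\frac1{j-\frac12}=\log(4p)+\gamma+o(1).$$
We construct eigenfunctions of $H$ from a commuting difference operator. This is a known method for weighted Hankel matrices; see [10].

**Lemma 2.2.** *For all sufficiently small $t>0$ there is a function $\varphi_t$ with*
$$H\varphi_t=\frac{\varphi_t}{\cosh\pi t},\qquad|\varphi_t|\le C,\qquad|\varphi_t-\sin(tV)|\le Ct^3V.\tag{2.6}$$
*Moreover, $HV=V$.*

*Proof.* Put $\alpha_p:=t/(p-\frac12)$. Starting from $\varphi(0)=0$ and $\xi(0)=1$, define
$$\varphi(p)=\varphi(p-1)+\alpha_p\,\xi(p-1),\qquad\xi(p)=\xi(p-1)-\frac tp\,\varphi(p).$$
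Then $\zeta:=\xi+i\varphi$ satisfies
$$|\zeta(p)-e^{i\alpha_p}\zeta(p-1)|\le Cp^{-2}\big(t|\varphi(p-1)|+t^2|\zeta(p-1)|\big).$$
This gives $|\zeta|\le C$, and hence $|\varphi|\le CtV$. Using the same inequality again, $e^{-itV(p)}\zeta(p)$ stays within $Ct^2$ of $1$ and converges to some $\zeta_\infty\ne0$. Also
$$\alpha_j\cos(tV(j-1))=\sin(tV(j))-\sin(tV(j-1))+O\big(t^3V(j)/j^2\big).$$
Summing the increments of $\varphi$ therefore gives the last bound in (2.6), with $\varphi_t:=\varphi$.

By construction $\mathcal D\varphi=-t^2\varphi$, where
$$\mathcal Da(p):=p\big[(p+\tfrac12)(a(p+1)-a(p))-(p-\tfrac12)(a(p)-a(p-1))\big].$$
Let $J(p,k):=kH(p,k)$, extended by $0$ when $p=0$ or $k=0$. From $(p+1)h_{p+1}=(p+\frac12)h_p$ we get
$$\mathcal D_pJ(p,k)=ph_p\,kh_k\Big[\frac{(p+\frac12)^2}{p+k+1}+\frac{p(p-1)}{p+k-1}-\frac{2p^2}{p+k}\Big].$$
Exchanging $p$ and $k$ changes the bracket by $(k-p)(1+1-2)=0$. Hence $\mathcal D_pJ=\mathcal D_kJ$.

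Now sum by parts in $H\varphi(p)=\langle J(p,\cdot),\varphi\rangle$. The boundary term at $k$ is $O(k^{-1/2})$, so $\mathcal DH\varphi=-t^2H\varphi$. Solutions of this recurrence that vanish at $0$ are multiples of $\varphi$.

To find the multiple, let $p\to\infty$ and use $\varphi(p)=\operatorname{Im}(\zeta_\infty e^{itV(p)})+o(1)$. By (2.1) with $z=it$, the multiple is $1/\cosh\pi t$. Dividing by $t$ and letting $t\downarrow0$ gives $HV=V$. ∎

**Lemma 2.3.** *For every $m$, the function $w_m/V$ is nonincreasing.*

*Proof.* The function $\min\{1,\Omega/y_m\}$ is nondecreasing. Therefore
$$\Phi_m(r):=r\int_0^\infty e^{-r\theta}\min\{1,\Omega(\theta)/y_m(\theta)\}\,\mathrm d\theta$$
is nonincreasing, with values in $[0,1]$. By (2.3), $w_m/V=\mathbf E\,T_m(w_{m-\omega}/V)$, where
$$T_ma(p):=\sum_{k\ge1}\frac{H(p,k)V(k)}{V(p)}\,\Phi_m(p+k)\,a(k).$$

The kernel $H(p,k)V(k)/V(p)$ is stochastic by Lemma 2.2. It is stochastically increasing in $p$, because $H(p+1,k)/H(p,k)$ increases with $k$. So $T_m$ is a contraction in the supremum norm that preserves nonnegative nonincreasing functions.

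Iterate the identity along the walk $m,\ m-\omega_1,\ m-\omega_1-\omega_2,\dots$, which reaches $0$ almost surely. This writes $w_m/V$ as an average of products of such operators applied to the nonincreasing function $f/V$. ∎

### 2.3. The profile near the contact point

Let $\varepsilon_m>0$ be the unique solution of $\Omega(\theta)=y_m(\theta)$. Since $y_m$ decreases to $0$, so does $\varepsilon_m$. Define
$$b_m:=\Lambda(1/\varepsilon_m)\,\varepsilon_m^2,\qquad\ell_m:=\log(8/\varepsilon_m)+\tfrac12.$$
The loss caused by the obstacle is
$$\rho_m(p):=H\bar w_m(p)-w_m(p)=ph_p\int_0^{\varepsilon_m}e^{-p\theta}\big(y_m(\theta)-\Omega(\theta)\big)\,\mathrm d\theta\ \ge0.\tag{2.7}$$
Integration by parts in (2.3) gives a second form of the recursion:
$$p\,w_m(p)=ph_p\int_0^{\varepsilon_m}e^{-p\theta}\,\mathrm d\Omega(\theta)-\sum_{k\ge1}H(p,k)e^{-(p+k)\varepsilon_m}\,k\,\bar w_m(k).\tag{2.8}$$

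**Lemma 2.4.** *For large $m$ and all $p$, with $x=p\varepsilon_m$,*
$$x\,w_m(p)+\rho_m(p)\le Cb_m\min\{x^{1/2},x^{-1/2}\}.\tag{2.9}$$
*If $1\le x\le2$, then $w_m(p)\ge b_m/C$ and $\rho_m(p)\ge b_m/C$. Consequently, for each $j\ge0$,*
$$\langle\rho_m,|V-\ell_m|^j\rangle\le C_jb_m,\qquad\langle\rho_m,V\rangle\asymp b_m\ell_m,\qquad\langle w_m,V\rangle\ge b_m/C.\tag{2.10}$$

*Proof.* Write $\varepsilon=\varepsilon_m$. By (2.2), $\Omega(\varepsilon)\sim\frac43b_m\varepsilon^{-1/2}$. Equation (2.8) gives $w_m(p)\le h_p\Omega(\varepsilon)$, which is the required bound on $w_m$ for $x\le1$. For $x\ge1$, use $w_m(p)\le f(p)\le Cb_mx^{-3/2}$. Next,
$$y_m(0)\le e\,y_m(\varepsilon)+\sum_{k>1/\varepsilon}h_kf(k)\le Cb_m\varepsilon^{-1/2}.\tag{2.11}$$
Inserting this in (2.7) gives the bound on $\rho_m$.

For the lower bounds, restrict the integral in (2.3) to $[\varepsilon/2,\varepsilon]$, where the minimum equals $\Omega$. Restrict the integral in (2.7) to $[0,\varepsilon/2]$, where $y_m-\Omega\ge\Omega(\varepsilon)-\Omega(\varepsilon/2)$. Finally, (2.10) follows because $V(p)-\ell_m=\log x+O(1)$. ∎

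Call a sequence of indices $m\to\infty$ *regular* if $\varepsilon_{m+j}/\varepsilon_m\to1$ along it for every fixed $j\in\mathbb Z$. Proposition 3.2 will show that all such sequences are regular. With $K_0,K_1$ the modified Bessel functions of the second kind, put
$$W(x):=\frac{1-xK_1(x)}{x^2}=\int_0^1sK_0(sx)\,\mathrm ds.$$

**Lemma 2.5.** *Along a regular sequence, $w_m(p)/b_m\to W(x)$ whenever $p\varepsilon_m\to x\in(0,\infty)$. Moreover,*
$$\langle\rho_m,1\rangle\sim\frac{\pi^2}4b_m,\qquad\langle\rho_m,V-\ell_m\rangle=o(b_m).\tag{2.12}$$

*Proof.* *Step 1.* We check that $W$ solves the limiting recursion. Let $Y(\theta):=\int_0^\infty(\pi v)^{-1/2}W(v)e^{-v\theta}\,\mathrm dv$. We claim that $Y(1)=\frac43$ and
$$W(x)=\sqrt{x/\pi}\int_0^\infty e^{-x\theta}\min\{\tfrac43\theta^{3/2},Y(\theta)\}\,\mathrm d\theta.\tag{2.13}$$

We use the identity [9, 6.627]
$$\int_0^\infty\frac{e^{-v}K_0(v)}{\sqrt v\,(x+v)}\,\mathrm dv=\frac{\pi e^xK_0(x)}{\sqrt x}.$$
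With $k_s(\theta):=\int_0^\infty(\pi v)^{-1/2}K_0(sv)e^{-v\theta}\,\mathrm dv$, it says that $K_0(sx)=\sqrt{x/\pi}\int_s^\infty e^{-x\theta}k_s(\theta)\,\mathrm d\theta$. Therefore
$$W(x)=\sqrt{x/\pi}\int_0^\infty e^{-x\theta}B(\theta)\,\mathrm d\theta,\qquad B(\theta):=\int_0^{1\wedge\theta}s\,k_s(\theta)\,\mathrm ds.$$

On $[1,\infty)$ we have $B=Y$. On $[0,1]$, the scaling $k_s(\theta)=s^{-1/2}k_1(\theta/s)$ shows that $B$ is a constant multiple of $\theta^{3/2}$. The constant is $\frac43$, because $W(x)\sim x^{-2}$ at infinity. This proves the claim. Integration by parts now gives the limiting form of (2.8):
$$xW(x)=\sqrt{x/\pi}\int_0^12\sqrt\theta\,e^{-x\theta}\,\mathrm d\theta-\int_0^\infty\mathcal H(x,\mathrm dv)\,e^{-x-v}\,vW(v).\tag{2.14}$$

*Step 2.* We prove convergence. Set
$$E(x):=\sup_{j\in\mathbb Z}\ \limsup\big|p\varepsilon_mw_{m+j}(p)/b_m-xW(x)\big|,$$
where the upper limit is taken as $m\to\infty$ along the given sequence and $p\varepsilon_m\to x$. Each upper limit is upper semicontinuous in $x$, so $E$ is measurable. It is bounded by (2.9).

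Multiply (2.8), at index $m+j$, by $\varepsilon_m/b_m$. By (2.2), its first term converges to the first term of (2.14). In the second term we may use the reverse Fatou lemma, since $H(p,k)\le C\sqrt{p/k}/(p+k)$. Subtracting (2.14) gives
$$E(x)\le\int_0^\infty\mathcal H(x,\mathrm dv)\,e^{-v}E(v).$$

Let $(x_i)$ be the chain with kernel $\mathcal H$ started at $x$. By iteration, $E(x)$ is at most $\sup E$ times the mean of $\exp(-\sum_{i\ge1}x_i)$. By (2.1), $(\log x_i)$ is a symmetric random walk, so the sum is almost surely infinite. Hence $E=0$.

*Step 3.* We compute the loss. Let $Y_m(\theta):=\varepsilon_m^{1/2}y_m(\varepsilon_m\theta)/b_m$. By (2.2), $Y_m(1)\to\frac43=Y(1)$. Step 2, (2.9) and dominated convergence give
$$Y_m(\theta)-Y_m(1)\to\int_0^\infty(\pi v)^{-1/2}W(v)\,(e^{-v\theta}-e^{-v})\,\mathrm dv.$$
So $Y_m\to Y$ on $[0,1]$, boundedly by (2.11). By (2.7) and (2.13), $\rho_m(p)/b_m\to\rho(x)$ when $p\varepsilon_m\to x$, where $\rho:=\mathcal HW-W$.

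We have $\int_0^\infty x^{z-1}K_0(x)\,\mathrm dx=2^{z-2}\Gamma(z/2)^2$. Together with (2.1), this gives, for $0<z<\frac12$,
$$\int_0^\infty x^{z}\rho(x)\frac{\mathrm dx}x=\Big(\frac1{\cos\pi z}-1\Big)\frac{2^{z-2}\Gamma(z/2)^2}{2-z}.$$
As $z\downarrow0$, the right side is $\frac{\pi^2}4\big(1+(\log2-\gamma+\frac12)z+O(z^2)\big)$. Thus $\rho(x)\,\mathrm dx/x$ has mass $\pi^2/4$, and the average of $\log x$ under it is $\log2-\gamma+\frac12$. On the other hand,
$$V(p)-\ell_m=\log(p\varepsilon_m)-(\log2-\gamma+\tfrac12)+o(1)\qquad(p\to\infty).$$
Dominated convergence, justified by (2.9), gives (2.12). ∎

## 3. Proof of the main theorem

Put $\psi(t):=\log\cosh\pi t$ in the depth case and $\psi(t):=\pi t$ in the height case. In both cases
$$\psi(\pi/\ell)=\frac{2}{d\,c\,\ell^{d-1}}\big(1+O(\ell^{-2})\big).\tag{3.1}$$
Define
$$Z_m:=\langle w_m,V\rangle,\qquad a_m(t):=\langle w_m,\varphi_t\rangle,\qquad L_m:=-\tfrac12\log Z_m,\qquad\tau_m:=\frac1{\psi(\pi/L_m)}.$$
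Since $Z_m$ decreases to $0$, both $L_m$ and $\tau_m$ tend to infinity. By (2.7), Lemma 2.2 and the symmetry of $H$,
$$a_m(t)=\frac{\mathbf E\,a_{m-\omega}(t)}{\cosh\pi t}-\langle\rho_m,\varphi_t\rangle,\qquad Z_m=\mathbf E\,Z_{m-\omega}-\langle\rho_m,V\rangle.\tag{3.2}$$

Set $\kappa_t(i):=\mathbf 1_{\{i=0\}}$ in the depth case and $\kappa_t(i):=(1+e^{-2\pi t})e^{-\pi ti}$ in the height case. Then
$$a_{m+n}(t)=e^{-n\psi(t)}a_m(t)-\sum_{j=1}^n\sum_{i\ge0}e^{-(n-j)\psi(t)}\kappa_t(i)\,\langle\rho_{m+j+i},\varphi_t\rangle,\tag{3.3}$$
$$Z_m=\sum_{j\ge1}\sum_{i\ge0}\kappa_0(i)\,\langle\rho_{m+j+i},V\rangle.\tag{3.4}$$

In the depth case these follow by iterating (3.2). In the height case, the sequence $\delta_m:=a_m(t)-e^{-\pi t}a_{m-1}(t)$ tends to $0$ and satisfies
$$\delta_m=e^{-\pi t}\delta_{m+1}-(1+e^{-2\pi t})\langle\rho_m,\varphi_t\rangle.$$
Hence $\delta_m=-\sum_i\kappa_t(i)\langle\rho_{m+i},\varphi_t\rangle$, which gives (3.3). The same argument applied to $Z_m-Z_{m-1}$ gives (3.4).

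### 3.1. The sine profile

Let $\nu_m$ be the probability measure that gives mass $w_m(p)V(p)/(pZ_m)$ to the point $V(p)/L_m$.

**Proposition 3.1.** *The measures $\nu_m$ converge weakly to $\pi x\sin(\pi x)\,\mathrm dx$ on $[0,1]$. For every $T$, uniformly over $|n|\le T\tau_m$,*
$$Z_{m+n}\sim e^{-n/\tau_m}Z_m.\tag{3.5}$$

*Proof.* *Step 1.* We restrict the possible limits. Fix $\eta>0$. Since $w_m\le f$ and $Z_m=e^{-2L_m}$, (1.1) gives $\nu_m((1+\eta,\infty))\to0$. So the sequence is tight, and every subsequential limit $\nu$ is supported on $[0,1]$.

By Lemma 2.3, the masses defining $\nu_m$ have a nonincreasing density with respect to the weights $V(p)^2/p$. Also $\sum_{V(p)\le s}V(p)^2/p\sim s^3/3$. Hence $\nu([0,x])\ge x^3$ for $0\le x\le1$. In particular, $\nu$ has no atom at $1$.

For integers $r\ge1$, write $\hat\nu(r):=\int x^{-1}\sin(r\pi x)\,\nu(\mathrm dx)$, and use the same notation for $\nu_m$. Since $x^{-1}\sin\pi x\ge2$ on $[0,\frac12]$,
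$$\liminf_m\hat\nu_m(1)\ge\tfrac14,\qquad|\hat\nu_m(r)|\le r\pi.\tag{3.6}$$
By (2.6), we always have $|a_j(t)|\le CtZ_j$. Moreover, as $j\to\infty$,
$$a_j(r\pi/L)=\frac{Z_j}L\big(\hat\nu_j(r)+o(1)\big)\qquad\text{if }L\sim L_j.\tag{3.7}$$

*Step 2.* We show that the loss has little effect on these modes. Fix $r$ and $T$, and put $L=L_m$ and $t=r\pi/L$. We claim that, uniformly over $0\le n\le T\tau_m$,
$$a_{m+n}(t)=e^{-n\psi(t)}a_m(t)+o(Z_m/L).\tag{3.8}$$

Fix a small $\eta>0$, let $m$ be large, and take $j>m$. We have $b_j=e^{-(2+o(1))\ell_j}$ and $b_j\le CZ_j\le Ce^{-2L}$. Hence $\ell_j\ge(1-\eta)L$.

Suppose first that $\ell_j\le(1+\eta)L$. As $\sin(tL)=0$, we have $|\varphi_t|\le t|V-L|+Ct^3V$. By (2.10),
$$|\langle\rho_j,\varphi_t\rangle|\le C_r\eta\,b_j\le C_r'\eta\,\langle\rho_j,V\rangle/L.$$
By (3.4) and $\kappa_t\le\kappa_0$, all such indices together contribute at most $C_r'\eta Z_m/L$ to (3.3).

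If instead $\ell_j>(1+\eta)L$, then $|\langle\rho_j,\varphi_t\rangle|\le Cb_j\le Ce^{-\eta L}Z_m$. Since $n\sum_i\kappa_t(i)=O(L^2)$, these indices contribute $o(Z_m/L)$. Letting $\eta\downarrow0$ proves (3.8).

*Step 3.* We identify the limit. Taking $r=1$ in (3.6)–(3.8) gives $Z_{m+n}\ge Z_m/C_T$ for $0\le n\le T\tau_m$. In this range, therefore, $L_{m+n}=L_m+O(1)$ and $\tau_{m+n}\sim\tau_m$. So (3.7) applies at both $m$ and $m+n$, and
$$\frac{Z_{m+n}}{Z_m}\,\hat\nu_{m+n}(r)=e^{-n\psi(r\pi/L_m)}\hat\nu_m(r)+o(1).\tag{3.9}$$

Since $\tau_{m+1}\sim\tau_m$, every large index can be written as $m+n$ with $m$ large and $T\tau_m\le n\le2T\tau_m$. For $r\ge2$, convexity gives $\psi(r\pi/L)\ge2\psi(\pi/L)$. Dividing (3.9) by its case $r=1$ and using (3.6), we get
$$\limsup_{j\to\infty}\frac{|\hat\nu_j(r)|}{\hat\nu_j(1)}\le4r\pi e^{-T}.$$
As $T$ is arbitrary, every limit $\nu$ satisfies $\hat\nu(r)=0$ for all $r\ge2$.

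The functions $\sin(r\pi x)/\sin(\pi x)$ span the polynomials in $\cos\pi x$. So the numbers $\hat\nu(r)$ determine the measure $x^{-1}\sin(\pi x)\,\nu(\mathrm dx)$. Since $\nu$ has total mass $1$ and no atom at $1$, it must be $\pi x\sin(\pi x)\,\mathrm dx$. In particular, $\hat\nu_m(1)\to\pi/2$.

Now (3.9) with $r=1$ gives (3.5) for $n\ge0$. For $n<0$, compare both $m$ and $m+n$ with an index $m'$ such that $2T\tau_{m'}\le m-m'\le4T\tau_{m'}$. ∎

### 3.2. The speed of the contact point

We now compare the decay rate of $Z_m$ with the loss computed in Lemma 2.5.

**Proposition 3.2.** *As $m\to\infty$, we have $\ell_m\sim L_m$ and $Z_m\sim b_m\ell_m^3/(2\pi^2)$. For every $T$, uniformly over $0\le n\le T\tau_m$,*
$$b_{m+n}\sim e^{-n/\tau_m}b_m,\qquad\ell_{m+n}-\ell_m=\frac n{2\tau_m}+o(1).\tag{3.10}$$
*In particular, the full sequence of indices is regular, and $m\sim c\,\ell_m^d$.*

*Proof.* Set
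$$Q_j:=\frac{\pi^2}4b_j\ell_j,\qquad Q_m^*:=\frac{\pi^4Z_m}{2L_m^2}.$$
By (3.2), $\langle\rho_j,V\rangle$ equals $Z_{j-1}-Z_j$ in the depth case and $\frac12(Z_{j-1}-2Z_j+Z_{j+1})$ in the height case. Correspondingly, $Q_m^*\sim Z_m/\tau_m$ in the first case and $Q_m^*=Z_m/(2\tau_m^2)$ in the second.

Let $\chi\ge0$ be a nonzero smooth function with compact support in $\mathbb R$. Summing by parts once or twice and using (3.5), we obtain
$$\frac1{\tau_m}\sum_n\chi(n/\tau_m)\,\langle\rho_{m+n},V\rangle\sim Q_m^*\int\chi(x)e^{-x}\,\mathrm dx.\tag{3.11}$$

By (2.10), $\langle\rho_j,V\rangle\asymp Q_j$. Also, $Q_j$ is a regularly varying function of $\varepsilon_j$ of index $2$. Hence
$$Q_{j'}\le(1+o(1))\,Q_j\qquad\text{uniformly over }j'\ge j.\tag{3.12}$$
Apply (3.11) with $\chi$ supported in $(T,T+1)$, and then in $(-T-1,-T)$. With (3.12), this gives $Q_{m+n}\asymp Q_m^*$ for $|n|\le T\tau_m$. So the monotone sequence $\varepsilon_j$ changes by a bounded factor over this window.

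Fix $\eta>0$. There are $J$ and $\eta'>0$ such that, for all large $j$,
$$\varepsilon_{j-J}\le(1+\eta')\,\varepsilon_{j+J}\quad\Longrightarrow\quad\big|\langle\rho_j,V\rangle/Q_j-1\big|\le\eta.$$
Otherwise we could construct a regular sequence contradicting (2.12). By the preceding paragraph, the condition on the left fails for only boundedly many $j$ in the window. Hence (3.11) remains true with $Q_{m+n}$ in place of $\langle\rho_{m+n},V\rangle$.

Now take $\chi$ supported in $(0,\eta)$, and then in $(-\eta,0)$. Using (3.12) and letting $\eta\downarrow0$ gives $Q_m\sim Q_m^*$. Taking logarithms shows that $\ell_m\sim L_m$, and the formula for $Z_m$ follows.

The first part of (3.10) now follows from (3.5). The second follows from the first by Potter's bounds. Taking $n=1$ gives regularity.

Finally, choose $m_0$ large and put $m_{i+1}:=m_i+\lceil\tau_{m_i}\rceil$. At each step, $\ell$ increases by $\frac12+o(1)$. By (3.1), $c\,\ell^d$ then increases by $(1+o(1))(m_{i+1}-m_i)$. Summing, and using monotonicity between the $m_i$, gives $m\sim c\,\ell_m^d$. ∎

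### 3.3. The constant term

The lowest mode can be followed over one window with relative error $o(1/\ell_m)$. There are order $\ell_m$ windows up to index $m$, so this precision is enough.

**Proposition 3.3.** *Under (1.2),*
$$\ell_m=(m/c)^{1/d}+D+o(1),\qquad D:=\frac14+\frac{1+2\beta}{4(d-1)}.$$

*Proof.* Let $A_m:=a_m(\pi/\ell_m)$. By (3.7) and Propositions 3.1 and 3.2,
$$A_m\sim\frac{\pi Z_m}{2\ell_m}\sim\frac{b_m\ell_m^2}{4\pi}.\tag{3.13}$$
In this proof write $\ell=\ell_m$, $t=\pi/\ell$, $\psi=\psi(t)$ and $n=\lceil\tau_m\rceil$. Then $n\psi\to1$.

*Step 1.* We advance by $n$ steps at the fixed frequency $t$. Since $t\ell=\pi$, (2.6) gives
$$\varphi_t=t(\ell-V)+O\big(t^3|\ell-V|^3+t^3V\big).$$
By (2.10), (2.12) and (3.10), uniformly over $0\le j\le T\tau_m$,
$$\langle\rho_{m+j},\varphi_t\rangle=-\frac{\pi^2}4\,tb_m\,e^{-j\psi}\Big(\frac{j\psi}2+o(1)\Big).\tag{3.14}$$
For all $j\ge0$, the bound $|\varphi_t|\le t|V-\ell|+Ct^3V$ and Potter's bounds give
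$$|\langle\rho_{m+j},\varphi_t\rangle|\le Ct\,b_{m+j}\,(1+\ell_{m+j}-\ell)\le C'tb_m.$$
This controls the terms with $i>T\tau_m$ in (3.3) as $T\to\infty$.

By (3.13), $\frac{\pi^2}4tb_m\sim\pi^4A_m/\ell^3$. This is asymptotic to $2\psi A_m/\ell$ in the depth case and to $\psi^2A_m/\ell$ in the height case. Inserting (3.14) in (3.3) produces Riemann sums for
$$2\int_0^1\frac x2\,\mathrm dx\qquad\text{and}\qquad\int_0^1\!\!\int_0^\infty2e^{-2y}\,\frac{x+y}2\,\mathrm dy\,\mathrm dx,$$
respectively. Both integrals equal $\frac12$. In both cases, therefore,
$$a_{m+n}(t)=e^{-n\psi}A_m\Big(1+\frac{1+o(1)}{2\ell}\Big).$$

*Step 2.* We change the frequency to $t':=\pi/\ell_{m+n}$. By (3.10), $t'-t\sim-\pi/(2\ell^2)$. By (2.6) and Proposition 3.1,
$$A_{m+n}-a_{m+n}(t)=(t'-t)\,Z_{m+n}\Big(\int_0^1\cos(\pi x)\,\pi x\sin(\pi x)\,\mathrm dx+o(1)\Big).$$
The integral equals $-\frac14$. By (3.13), the right side is thus asymptotic to $A_{m+n}/(4\ell)$. Together with Step 1, this gives
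$$\log A_{m+n}-\log A_m=-n\psi+\frac{3+o(1)}{4\ell}.\tag{3.15}$$

*Step 3.* We sum over windows. By (1.2) and (3.13), $A_m\sim C_0\,\ell_m^{2+\beta}e^{-2\ell_m}$ for some $C_0>0$. Let $\lambda_m$ be the large solution of
$$A_m=C_0\,\lambda_m^{2+\beta}e^{-2\lambda_m}.$$
Then $\lambda_m=\ell_m+o(1)$. Write $\lambda=\lambda_m$ and $\Delta:=\lambda_{m+n}-\lambda_m=\frac12+o(1)$. Equation (3.15) becomes
$$n\psi=2\Delta-\frac{1+2\beta+o(1)}{4\lambda}.$$
By (3.1), this means that
$$n=d\,c\,\lambda^{d-1}\Delta\Big(1-\frac{1+2\beta+o(1)}{4\lambda}\Big).$$
On the other hand,
$$c(\lambda+\Delta-D)^d-c(\lambda-D)^d=d\,c\,\lambda^{d-1}\Delta\Big(1+\frac{(d-1)(\frac14-D)+o(1)}\lambda\Big).$$
By the choice of $D$, the last two expressions differ by $o(\lambda^{d-2})$.

Sum along the sequence $(m_i)$ from the proof of Proposition 3.2, for which $\lambda_{m_i}\sim i/2$. We obtain
$$m=c(\ell_m-D)^d+o(\ell_m^{d-1})$$
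for $m=m_i$, and then for all $m$ by (3.10). Taking $d$th roots proves the proposition. ∎

### 3.4. Completion of the proof

*Proof of Theorem 1.1.* By Proposition 3.2, Lemma 2.5 applies along the full sequence. If $p\varepsilon_m\to x\in(0,\infty)$, then $f(p)\sim b_m/x^2$. Hence
$$\mathbf P_p(X^*<m)=1-\frac{w_m(p)}{f(p)}\longrightarrow1-x^2W(x)=xK_1(x).\tag{3.16}$$

Since $\varepsilon_{m+1}/\varepsilon_m\to1$, for each $x$ we can choose $m=m(p)$ with $p\varepsilon_m\to x$. Then $\ell_m\sim\log p$, so $m\sim c(\log p)^d$. The limit in (3.16) tends to $1$ as $x\downarrow0$ and to $0$ as $x\to\infty$. This proves (1.3).

Now assume (1.2) and fix $y\in\mathbb R$. Let $m$ be the least positive integer with
$$2(m/c)^{1/d}-2\log(4p)+2D-1>y.$$
Proposition 3.3 gives $\ell_m=\log(4p)+\frac{y+1}2+o(1)$. Equivalently, $p\varepsilon_m\to x:=2e^{-y/2}$. The variables $e^{-G_1}$ and $e^{-G_2}$ are independent standard exponentials, so
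$$xK_1(x)=\int_0^\infty e^{-s-x^2/(4s)}\,\mathrm ds=\mathbf P\big(e^{-G_1}e^{-G_2}\ge e^{-y}\big)=\mathbf P(G_1+G_2\le y).$$
By (3.16),
$$2(X^*/c)^{1/d}-2\log(4p)\xrightarrow{\ \mathrm{law}\ }G_1+G_2+1-2D.$$
For $d=3$ we have $1-2D=(1-2\beta)/4$, which gives (1.4). For $d=2$ we have $1-2D=-\beta$, which gives (1.5). ∎

*Proof of Corollary 1.2.* Fix $p$ and put $k=\lceil1/\varepsilon_m\rceil$. For large $m$, Lemmas 2.3 and 2.4 give
$$\frac{b_m}{C\ell_m}\le\frac{w_m(k)}{V(k)}\le\frac{w_m(p)}{V(p)}\le pZ_m.$$
By Proposition 3.2, the logarithms of both ends are asymptotic to $-2\ell_m\sim-2(m/c)^{1/d}$. ∎
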